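\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainClaim}[Theorem]{Main Claim}
\renewcommand{\qedsymbol}{$\bigstar$}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Refl}{\mathit{Ref}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}

\begin{document}

\title{Weak reflection at the successor of a singular:\\ a proof with small conditions}
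\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak reflection is a form of stationary reflection in which only one piece of
a partition is required to reflect. D\v zamonja and Shelah proved, from an
assumption close to 2-hugeness, that the first cardinal weakly reflecting at a
regular $\kappa$ can be the successor of a singular cardinal. We give a short
proof of their theorem. The model is obtained by Cohen forcing followed by a
single $\kappa^{++}$-cc forcing whose conditions are functions of size at most
$\kappa$, and all cofinalities are preserved. We also prove the parts of their
theorem which concern inaccessible cardinals and small cardinals.
\end{abstract}

\section{Introduction and statement of the theorem.}

A stationary set $S$ reflects at an ordinal $\delta$ of uncountable cofinality
if $S\cap\delta$ is stationary in $\delta$. Whether such a $\delta$ must exist
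depends on the universe. Jensen's square sequences \cite{Je} produce
stationary sets which reflect nowhere, while Baumgartner \cite{Ba} and Magidor
\cite{Ma} used large cardinals to obtain reflection at $\aleph_2$ and at
$\aleph_{\omega+1}$. One can also ask for less: when $\lambda$ is split into
$\kappa$ pieces, must one of them reflect at a point of cofinality $\kappa$?

This is weak reflection. D\v zamonja and Shelah introduced it in \cite{545} to
study guessing principles and saturated filters, and showed there that the
first ordinal weakly reflecting at $\kappa$, if there is one, is a regular
cardinal. Cummings, D\v zamonja and Shelah \cite{571} showed how to force its
failure by a reverse Easton iteration, and Cummings and Shelah \cite{596} used
its failure to separate instances of stationary reflection.

In \cite{691}, D\v zamonja and Shelah proved that the first cardinal weakly
reflecting at $\kappa$ can be the successor of a singular. The closest other
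result known to us is that of Cummings, Foreman and Magidor \cite{CFM}. From a
supercompact cardinal they obtain a model in which $\square_{\aleph_n}$ holds
for all $n$, while every stationary subset of $\aleph_{\omega+1}$ consisting of
points of countable cofinality reflects at a point of cofinality $\aleph_1$.
This gives an example with $\kappa=\aleph_1$, by collapsing cardinals. Our
purpose is to give a simple proof of the theorem of \cite{691}, in which
$\kappa$ is prescribed and the cardinals above it are preserved.

\begin{Definition}
Let $\aleph_0<\kappa=\cf(\kappa)<\lambda$, and let
$S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$. \emph{Strong
non-reflection}, $SNR(\lambda,\kappa)$, says that there is
$f:\lambda\to\kappa$ such that each $\delta\in S^\lambda_\kappa$ has a club on
which $f$ is strictly increasing. If there is no such $f$, then $\lambda$
\emph{weakly reflects at} $\kappa$, written $WR(\lambda,\kappa)$.
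\end{Definition}

\begin{Theorem}[D\v zamonja and Shelah]\label{thm}
Assume $GCH$. Let $j:V\to M$ be elementary with critical point $\mu_0$, where
${}^\chi M\subseteq M$ and
\[
\mu_0<\kappa^*<\mu_1=j(\mu_0)<\lambda^*=j(\kappa^*)<\chi=\cf(\chi)<j(\mu_1).
\]
\begin{enumerate}
\item[(1)] Suppose that $\kappa^*$ is the successor of a singular cardinal.
\underline{Then} in some generic extension preserving cardinals and
cofinalities $\ge\mu_0$, the first cardinal weakly reflecting at $\kappa^*$ is
$\lambda^*$, the successor of a singular.

\item[(2)] Suppose instead that $\varphi(\kappa^*)$ holds, where $\varphi(x)$
says that $x$ is (strongly) inaccessible, or (strongly) Mahlo, or
$\alpha$-(strongly) inaccessible for $\alpha<x$, or $\alpha$-(strongly) Mahlo
for $\alpha<x$. \underline{Then} in some generic extension preserving cardinals
and cofinalities $\ge\mu_0$, the first cardinal weakly reflecting at $\kappa^*$
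is $\lambda^*$, and $\varphi(\lambda^*)$ holds.

\item[(3)] Under the assumptions of (1), each of the following can be forced to
hold of a pair $\kappa,\lambda$ such that $\lambda$ is the successor of a
singular and is the first cardinal weakly reflecting at $\kappa$:
\begin{enumerate}
\item[(i)] $\kappa=\aleph_{53}$;
\item[(ii)] $\kappa=\aleph_{\omega+1}$;
\item[(iii)] $\lambda=\kappa^{+\gamma}$ for some $\gamma\le\aleph_7$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{Remark}
In (3) the pair is chosen to suit the clause, as it is in the proof in
\cite{691}. In (1) we obtain more than is stated: all cofinalities are
preserved, and every stationary subset of $S^{\lambda^*}_{\aleph_0}$ reflects
at a point of cofinality $\kappa^*$. The theorem does not ask for $GCH$ in the
extension, and it fails in our model for (1).
\end{Remark}

The proof in \cite{691} iterates the forcing of \cite{571} through the regular
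cardinals between $\kappa^*$ and $\lambda^*$, after a Laver-like preparation
and a product of term forcings. Much of it is devoted to the homogeneity of
these forcings and to the preservation of cardinals, which is proved by means
of pure and apure extensions. Our proof of (1) needs none of this. Writing
$\lambda^*=\nu^+$, we add a witness to $SNR(\nu,\kappa^*)$ in one step, by
approximations of size $\kappa^*$. The only preparation is to add $\kappa^*$
Cohen subsets to $\mu_0$. The image of that forcing under $j$ adds $\mu_1$
functions which between them extend all the small functions of the ground
model. Hence, among $\lambda^*$ given conditions, stationarily many cohere,
and the union of their images forces reflection.

Small conditions would destroy strong inaccessibility, so in (2) we do use the
iteration of \cite{571}. The preparation is then a sum of forcings which
preserves cofinalities by its very definition. Part (3) is obtained with the
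help of Levy collapses.

Several ideas are borrowed. From \cite{691} we take the use of names in place
of a lifting of $j$, the counting arguments on $j[\lambda^*]$ and, in (2), the
plan of having the preparation anticipate a term forcing. Term forcing is due to
Laver, and such anticipation goes back to Kunen \cite{Ku}. The proof of Claim
\ref{T} adapts the closure strategy of \cite{571}. The use of the Cohen
functions is a generic version of the theorem of Engelking and Kar\l owicz
\cite{EK}. The device in (2) of showing that some preparation works, without
saying which, appears in Hayut \cite{Ha}. No result of \cite{691} is assumed.

We begin with some notation and two observations.

\begin{Notation}
Let $\kappa$ be regular and uncountable.

(1) A set $X$ of ordinals is \emph{$\kappa$-thin} if $X\cap\delta$ is
non-stationary in $\delta$ whenever $\cf(\delta)=\kappa$. A function from a set
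of ordinals into $\kappa$ is \emph{$\kappa$-thin} if all its fibres are. We
omit $\kappa$ when it is clear.

(2) For regular $\lambda>\kappa$, $\Refl(\lambda,\kappa)$ says that no
stationary subset of $S^\lambda_{\aleph_0}$ is $\kappa$-thin.

(3) $j[X]$ is the pointwise image of $X$. A name for a condition is understood
to be forced to be one by the trivial condition.
\end{Notation}

The first observation contains the partition form of weak reflection, which
is attributed to Magidor in \cite{545}.

\begin{Observation}\label{thin}
(1) One-to-one functions into $\kappa$ are thin. A function which is the union
of fewer than $\kappa$ thin functions is thin.

(2) A thin $f:\lambda\to\kappa$ witnesses $SNR(\lambda,\kappa)$, and if
$\lambda>\kappa$ is regular then every witness is thin. Hence
$\Refl(\lambda,\kappa)$ implies $WR(\lambda,\kappa)$.
\end{Observation}

\begin{proof}[Proof of the Observation]
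(1) The club filter on an ordinal of cofinality $\kappa$ is $\kappa$-complete.

(2) Let $\langle\delta_\xi:\xi<\kappa\rangle$ enumerate a club of
$\delta\in S^\lambda_\kappa$. If $f$ is thin, a diagonal intersection gives
$f(\delta_\xi)\ge\xi$ for club many $\xi$. Club many of these $\xi$ are closed
under $\zeta\mapsto f(\delta_\zeta)$, and $f$ is strictly increasing on the
corresponding $\delta_\xi$. Conversely, a club on which $f$ is strictly
increasing meets each fibre at most once. Finally, if $\lambda$ is regular,
every $f:\lambda\to\kappa$ is constant on a stationary subset of
$S^\lambda_{\aleph_0}$.
\end{proof}

\begin{Observation}\label{image}
Let $j$ be as in Theorem \ref{thm}, and let $\sigma\le\lambda^*$. Suppose that
in a generic extension of $M$ we have $\cf(\sigma)=\theta>\aleph_0$, and that
$S\subseteq(S^\sigma_{\aleph_0})^V$ is stationary in $\sigma$ there.
\underline{Then} $j[S]$ is not $\theta$-thin in that extension.
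\end{Observation}

\begin{proof}[Proof of the Observation]
The map $\alpha\mapsto\sup\{j(\beta)+1:\beta<\alpha\}$ on $\sigma$ belongs to
$M$. It is increasing, continuous and cofinal in $\sup j[\sigma]$, and it
agrees with $j$ on $S$. So $\sup j[\sigma]$ has cofinality $\theta$, and $j[S]$
is stationary in it.
\end{proof}

\section{Proofs.}

We first prove part (1) of Theorem \ref{thm}, which takes Claim \ref{T} and
Main Claim \ref{main}. The other two parts are treated afterwards.

\begin{Definition}
For $\aleph_0<\kappa=\cf(\kappa)<\nu$, let $\bT(\kappa,\nu)$ be the set of
$\kappa$-thin partial functions from $\nu$ to $\kappa$ of size at most
$\kappa$, ordered by extension.
\end{Definition}

\begin{Claim}\label{T}
$\bT(\kappa,\nu)$ adds no $\kappa$-sequences of ordinals, and it adds a thin
function from $\nu$ to $\kappa$. If $2^\kappa=\kappa^+$, it preserves all
cofinalities.
\end{Claim}

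\begin{proof}[Proof of the Claim]
By Observation \ref{thin}(1), the union of a chain of fewer than $\kappa$
conditions is a condition. By the same observation, using a one-to-one function
on the new points, we have:
\begin{itemize}
\item[$(*)$] if $u$ is a condition, $x\in[\nu]^{\le\kappa}$ and $\xi<\kappa$,
then $u$ extends to a condition with domain $\dom(u)\cup x$ whose new values
are all $\ge\xi$.
\end{itemize}

Let $u_0$ be a condition and let $D_\xi$, for $\xi<\kappa$, be dense open sets.
Define an increasing sequence $\langle u_\xi:\xi<\kappa\rangle$, taking unions
at limits. To obtain $u_{\xi+1}$, first use $(*)$ to extend $u_\xi$ to the
closure of its domain in $\nu$, with new values $\ge\xi$, and then extend the
result into $D_\xi$. We show that $u=\bigcup_{\xi<\kappa}u_\xi$ is thin, and so
lies in every $D_\xi$.

Let $\cf(\delta)=\kappa$. We may assume that $\dom(u)\cap\delta$ is unbounded
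in $\delta$. Put $\delta_\xi=\sup(\dom(u_\xi)\cap\delta)$. If
$\delta_\xi=\delta$ for some $\xi$, then $\dom(u_{\xi+1})$ contains a club of
$\delta$, on which $u$ agrees with the thin function $u_{\xi+1}$. Otherwise
$\langle\delta_\xi:\xi<\kappa\rangle$ is non-decreasing, continuous and cofinal
in $\delta$. So for club many limit $\xi$ we have $\delta_\zeta<\delta_\xi$ for
all $\zeta<\xi$. For such $\xi$, the ordinal $\delta_\xi$ is a limit point of
$\dom(u_\xi)$ but not a member of it, whence $u(\delta_\xi)\ge\xi$. In both
cases each fibre of $u$ misses a club of $\delta$.

Thus no $\kappa$-sequences are added. By $(*)$, every subset of $\nu$ of size
$\kappa$ lies in the domain of a condition in the generic filter. So the
generic function is total, and on each club of order type $\kappa$ it agrees
with a condition. Hence it is thin.

Two conditions which agree on their common domain are compatible. If
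$2^\kappa=\kappa^+$, the $\Delta$-system lemma therefore gives the
$\kappa^{++}$-cc, and all cofinalities are preserved.
\end{proof}

\noindent\emph{Proof of the Theorem, part (1).}
Write $\kappa=\kappa^*=\rho^+$, $\lambda=\lambda^*$ and $\nu=j(\rho)$. The
models $V$ and $M$ have the same subsets of $\lambda$. So $\mu_1$ is
inaccessible, $\nu>\mu_1$ is singular, and $\lambda=\nu^+$. Since
$\cf(\nu)=j(\cf(\rho))$,
\begin{equation}\label{cof}
\text{either }\cf(\nu)<\mu_0\quad\text{or}\quad\cf(\nu)\ge\mu_1>\kappa.
\end{equation}

Let $\bP$ be the Cohen forcing of partial functions from $\mu_0\times\kappa$ to
$\mu_0$ of size less than $\mu_0$. It is $(<\mu_0)$-closed, $\mu_0^+$-cc and of
size $\kappa$, so it preserves cofinalities and $2^\kappa=\kappa^+$. Let
$\dot\bT$ name the forcing $\bT(\kappa,\nu)$ of $V^{\bP}$. By Claim \ref{T},
$\bP*\dot\bT$ preserves all cofinalities and forces $SNR(\theta,\kappa)$ for
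all $\theta\in(\kappa,\nu]$. It remains to prove the following.

\begin{MainClaim}\label{main}
$\bP*\dot\bT$ forces $\Refl(\lambda,\kappa)$.
\end{MainClaim}

\begin{proof}[Proof of the Main Claim]
Suppose that $r$ forces $\dot X$ to be a $\kappa$-thin stationary subset of
$S^\lambda_{\aleph_0}$. For stationarily many $\alpha\in S^\lambda_{\aleph_0}$,
some extension $(p_\alpha,\dot q_\alpha)$ of $r$ forces $\alpha\in\dot X$. As
$|\bP|<\lambda$, there are $p$ and a stationary set $S_0$ of such $\alpha$ with
$p_\alpha=p$.

For $\alpha\in S_0$, code the name $\dot q_\alpha$ by the partial function
\[
a_\alpha(\beta)=\{(s,i)\in\bP\times\kappa: s\Vdash(\beta,i)\in\dot q_\alpha\},
\]
defined at those $\beta<\nu$ for which this set is non-empty. Then
$|\dom(a_\alpha)|\le\kappa$, because $|\bP|=\kappa$ and $\dot q_\alpha$ is
forced to have size at most $\kappa$. Identifying the power set of
$\bP\times\kappa$ with $\kappa^+$, we regard $a_\alpha$ as a partial function
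from $\nu$ to $\kappa^+<\mu_1$. Clearly:
\begin{itemize}
\item[(a)] if $a_\alpha\cup a_{\alpha'}$ is a function, then $\bP$ forces that
$\dot q_\alpha\cup\dot q_{\alpha'}$ is a function;
\item[(b)] if $a_\alpha\rest\theta=a_{\alpha'}\rest\theta$, then $\bP$ forces
$\dot q_\alpha\rest\theta=\dot q_{\alpha'}\rest\theta$.
\end{itemize}
The sequence $\langle a_\alpha,j(\dot q_\alpha):\alpha\in S_0\rangle$ belongs
to $M$.

Let $G$ be $j(\bP)$-generic with $j(p)\in G$, and work in $M[G]$. By the
$\mu_1^+$-cc, $\lambda$ is regular and $S_0$ is stationary. The rows of
$\bigcup G:\mu_1\times\lambda\to\mu_1$ are functions $h_\xi:\lambda\to\mu_1$,
for $\xi<\mu_1$. Every $a_\alpha$ is contained in some $h_\xi$, by density:
a condition in $j(\bP)$ mentions fewer than $\mu_1$ rows, and we can extend it
by writing $a_\alpha$ into an unused row. As $\mu_1<\lambda$, there is $\xi$
such that
\[
S=\{\alpha\in S_0:a_\alpha\subseteq h_\xi\}
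\]
is stationary. Put $q_\alpha=j(\dot q_\alpha)^G$ and
$q=\bigcup_{\alpha\in S}q_\alpha$. By (a) and elementarity, $q$ is a function.
Its size is at most $\lambda$. We check that it is $\lambda$-thin.

Let $\nu'=\sup j[\nu]$. Then $\dom(q)\subseteq\nu'$. [Why? Use (\ref{cof}). If
$\cf(\nu)<\mu_0$, then $\nu'=j(\nu)$. If $\cf(\nu)>\kappa$, then each
$\dom(a_\alpha)$ is contained in some $\theta<\nu$, and so
$\dom(q_\alpha)\subseteq j(\theta)$.] Also $\cf(\nu')<\lambda$. Hence it
suffices to show that $q\rest j(\theta)$ is $\lambda$-thin for each
$\theta<\nu$. By $GCH$ in $V$, there are at most
$(|\theta|+\kappa^+)^+<\lambda$ different functions $a_\alpha\rest\theta$. By
(b) and elementarity, $q\rest j(\theta)$ is the union of fewer than $\lambda$
of the $\lambda$-thin functions $q_\alpha\rest j(\theta)$, so it is
$\lambda$-thin.

Thus $q$ is a condition in $j(\dot\bT)^G=\bT(\lambda,j(\nu))$. Let $H$ be
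generic for this forcing with $q\in H$. Then $G*H$ contains
$j(p,\dot q_\alpha)$ for all $\alpha\in S$, and hence $j(r)$. So in $M[G][H]$
the set $j(\dot X)^{G*H}$ is $\lambda$-thin and contains $j[S]$. But $H$ adds no
$\lambda$-sequences, by Claim \ref{T}, so $\lambda$ is still regular and $S$ is
still stationary. This contradicts Observation \ref{image}.
\end{proof}

This completes the proof of (1).

\bigskip
\noindent\emph{Proof of the Theorem, part (2).}
Again write $\kappa=\kappa^*$ and $\lambda=\lambda^*$. Under $GCH$ the weak and
strong forms of $\varphi$ coincide, so we deal with the strong form. By
elementarity and the closure of $M$, $\varphi(\lambda)$ holds in $V$.

\begin{Definition}[\cite{571}]
For regular $\theta>\kappa$, let $\bR_\theta$ be the set of $\kappa$-thin
functions whose domain is an ordinal below $\theta$, ordered by extension. Let
$\langle\bQ_\eta:\eta\le\lambda\rangle$ be the iteration which uses
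$\bR_\theta$ at each regular $\theta\in(\kappa,\lambda)$ and is trivial
elsewhere, with direct limits at inaccessibles and inverse limits at the other
limit stages. Put $\bQ=\bQ_\lambda$.
\end{Definition}

\begin{Fact}[Cummings, D\v zamonja and Shelah {\cite[\S\S2--3]{571}}]\label{cds}
Assume $GCH$ at all cardinals $\ge\kappa$. \underline{Then} $\bQ$ preserves
this assumption and all cofinalities, and for each regular
$\theta\in(\kappa,\lambda]$:
\begin{itemize}
\item[(1)] $|\bQ_\theta|\le\theta$, and $\bQ_\theta$ is $\theta$-cc if $\theta$
is Mahlo;
\item[(2)] $\bQ_\theta$ forces that every ordinal below $\theta$ is the domain
of a thin function, and that $|\bR_\theta|=\theta$;
\item[(3)] $\bQ_\theta$ forces that $\bQ/\bQ_\theta$ is
$(<\theta)$-strategically closed. In particular, $\bQ$ is
$(<\kappa^+)$-strategically closed.
\end{itemize}
\end{Fact}

Here $(<\theta)$-strategic closure refers to the usual games of all lengths
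below $\theta$; it implies that no sequences of ordinals of length $<\theta$
are added. In \cite{571} full $GCH$ is assumed, but our stages up to $\kappa$
are trivial, so the power function below $\kappa$ plays no part.

\begin{Claim}\label{mahlo}
Under the assumption of Fact \ref{cds}, $\bQ$ preserves $\varphi(\lambda)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
The inaccessibles in $(\kappa,\lambda]$ remain strongly inaccessible, so they
keep their degrees of inaccessibility. For the Mahlo degrees it suffices, by
induction on the degree, to show that a stationary set $E$ of inaccessibles
below a Mahlo $\theta\in(\kappa,\lambda]$ remains stationary. Now $\bQ_\theta$
is $\theta$-cc, and the stages after $\theta$ add no subsets of $\theta$. So we
need only consider $\bR_\theta$, in the extension by $\bQ_\theta$.

Let $p_0\in\bR_\theta$, and let $\dot C$ name a club of $\theta$. As $\theta$
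is inaccessible, there is $\sigma\in E$ above $\kappa$ and $\dom(p_0)$ such
that, for every $\xi<\sigma$, each condition of length $<\sigma$ has an
extension of length $<\sigma$ forcing $\dot C\cap(\xi,\sigma)\ne\emptyset$. Fix
a thin $g:\sigma\to\kappa$. Let $p_{\xi+1}$ be such an extension of
$p_\xi{}^\frown\langle g(\xi)\rangle$, and take unions at limits
$\xi\le\sigma$. These unions are thin, since $p_\xi$ copies $g\rest\xi$ on the
club $\{\dom(p_\zeta):\zeta<\xi\}$ of its domain. Then $p_\sigma$ forces
$\sigma\in\dot C$.
\end{proof}

For this part, let $\bP$ be the lottery sum of all forcing notions on subsets
of $\kappa$ which keep every regular cardinal $\ge\mu_0$ regular. That is,
$\bP$ is their disjoint union, with a trivial condition added. Then
$|\bP|\le\kappa^+$. An extension by $\bP$ is an extension by one summand, so it
preserves cardinals and cofinalities $\ge\mu_0$. As the summand has size at
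most $\kappa$, it also preserves $\varphi(\lambda)$ and $GCH$ at cardinals
$\ge\kappa$. Let $\dot\bQ$ name the iteration $\bQ$ of $V^\bP$. By Fact
\ref{cds} and Claim \ref{mahlo}, it remains to show that some condition in
$\bP*\dot\bQ$ forces $WR(\lambda,\kappa)$.

Let $\bA=\bA(\bP,\dot\bQ)$ be the term forcing. Its elements are the
$\bP$-names for conditions in $\dot\bQ$, up to forced equality, and $b$ extends
$a$ if $\bP$ forces this. We have $|\bA|\le\lambda^{\kappa^+}=\lambda$. A term
forcing inherits strategic closure, since a name for a strategy can be applied
to names for moves. In particular, $\bA$ adds no $\omega$-sequences of
ordinals.

\begin{Claim}\label{summand}
$\bA$ is isomorphic to a summand of $j(\bP)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Since $|\bA|\le\lambda$ and ${}^\lambda M\subseteq M$, it suffices to show in
$V$ that $\bA$ keeps the regular cardinals in $[\mu_1,\lambda]$ regular. For
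this we fix a regular $\theta\in[\kappa^{++},\lambda)$, and show that ordinals
of cofinality $>\theta$ keep cofinality $>\theta$. Put
\[
\bA_0=\bA(\bP,\dot\bQ_{\theta^+}),\qquad
\bA_1=\bA(\bP*\dot\bQ_{\theta^+},\ \dot\bQ/\dot\bQ_{\theta^+}).
\]
In $V^\bP$, the forcing $\bQ_{\theta^+}\cong\bQ_\theta*\dot\bR_\theta$ has a
dense subset of size $\theta$. So $\bA_0$ has a dense subset of size at most
$\theta^{\kappa^+}=\theta$. Also, $\bA_1$ is $(<\theta^+)$-strategically
closed. Forcing first with $\bA_1$ and then with $\bA_0$, we see that
$\bA_0\times\bA_1$ has the property we want.

It remains to note that the natural order-preserving map from
$\bA_0\times\bA_1$ to $\bA$ is a projection. Suppose that $(a',b')$ extends
$(a,b)$ in the sense of $\bA$. Let $b''$ name $b'$ if $a'$ is in the generic
filter on $\bQ_{\theta^+}$, and $b$ otherwise. Then $(a',b'')$ extends $(a,b)$
in the product, and it is equivalent to $(a',b')$ in $\bA$.
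\end{proof}

\begin{Claim}
Some condition in $\bP*\dot\bQ$ forces $WR(\lambda,\kappa)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Otherwise there is a name $\dot f$ which the trivial condition forces to be a
thin function from $\lambda$ to $\kappa$. For each $\alpha<\lambda$, by the
maximal principle, there are densely many $a\in\bA$ such that
$(\emptyset,a)\Vdash\dot f(\alpha)=\tau$ for some $\bP$-name $\tau$ for an
ordinal below $\kappa$. Up to forced equality there are at most
$\kappa^{++}<\lambda$ such names $\tau$.

Let $G$ be $j(\bP)$-generic, passing through the summand of Claim
\ref{summand}, and work in $M[G]$. Here we have a generic filter
$K\subseteq\bA$, the cardinal $\lambda$ is regular, and $S^\lambda_{\aleph_0}$
is unchanged. So there are a stationary $S\subseteq S^\lambda_{\aleph_0}$, a
single name $\tau$, and $a_\alpha\in K$ for $\alpha\in S$, such that
$(\emptyset,a_\alpha)\Vdash\dot f(\alpha)=\tau$.

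The set $Y=\{j(a)^G:a\in K\}$ belongs to $M[G]$. It is a directed subset of
$j(\dot\bQ)^G$ of size at most $\lambda$. At each coordinate $\theta$, the set
$\{y(\theta):y\in Y\}$ has size less than $\lambda$. [Why? As $|\bP|<\lambda$,
each $a\in\bA$ is forced to have its support inside a fixed ordinal below
$\lambda$. So the coordinates $\theta\ge\sup j[\lambda]$ are trivial. If
$\theta<j(\eta)$ with $\eta<\lambda$, then $j(a)^G(\theta)$ is determined by
the name $a\rest\eta$. As $\lambda$ is inaccessible in $V$, there are fewer
than $\lambda$ such names up to forced equality.]

Let $q(\theta)$ name $\bigcup_{y\in Y}y(\theta)$ if this is a condition, and
the empty function otherwise. The support of $q$ is contained in the union of
$\lambda$ supports lying above $\lambda$, so it is bounded in each inaccessible.
By induction on $\theta$, the condition $q\rest\theta$ extends every
$y\rest\theta$. Indeed, given this at $\theta$, directedness shows that
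$q\rest\theta$ forces the $y(\theta)$ to be pairwise comparable. There are
fewer than $\lambda$ of them, so their union is forced to be a $\lambda$-thin
function on an ordinal below $\theta$.

Thus $q$ extends every member of $Y$. Let $H$ be $j(\dot\bQ)^G$-generic with
$q\in H$. In $M[G][H]$, the $\lambda$-thin function $j(\dot f)^{G*H}$ has the
constant value $j(\tau)^G$ on $j[S]$. Since $H$ adds no $\lambda$-sequences,
this contradicts Observation \ref{image}.
\end{proof}

\noindent\emph{Proof of the Theorem, part (3).}
We use a familiar argument about small forcing; compare \cite[\S5]{571}.

\begin{Claim}\label{small}
Suppose that $\Refl(\lambda,\kappa)$ holds, and that $\bC$ is a forcing of size
less than $\lambda$ which preserves the regularity of $\kappa$ and its
stationary subsets. \underline{Then} $\bC$ forces $WR(\lambda,\kappa)$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Let $c$ force $\dot f:\lambda\to\kappa$. For each
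$\alpha\in S^\lambda_{\aleph_0}$, choose an extension of $c$ deciding
$\dot f(\alpha)$. On a stationary set $S$ we get the same extension $c'$ and
the same value. This $S$ reflects at some $\delta\in S^\lambda_\kappa$, and it
still does after forcing with $\bC$. So $c'$ forces that $\dot f$ is not thin.
\end{proof}

For (ii) and (iii), take $\kappa=\mu_0^{+\omega+1}$ and
$\lambda=j(\kappa)=\mu_1^{+\omega+1}$. Since $\kappa\le\kappa^*$, part (1)
applies to this pair. Over the model constructed there, force with
\[
\bC=\Col(\kappa^+,\mu_1)\times\Col(\omega,\mu_0).
\]
In that model $\mu_1^\kappa=\mu_1$, so $|\bC|=\mu_1<\lambda$. The first factor
adds no $\kappa$-sequences, and the second has size less than $\kappa$. Hence
Claim \ref{small} gives $WR(\lambda,\kappa)$. Moreover, the ordinals of
cofinality $\kappa$ are unchanged, so the thin function on $\mu_1^{+\omega}$
remains thin. Thus $\lambda$ is still the first cardinal weakly reflecting at
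$\kappa$, and now $\kappa=\aleph_{\omega+1}$ and $\lambda=\kappa^{+\omega+1}$.

If the predecessor $\rho$ of $\kappa^*$ has cofinality at least $\aleph_{52}$,
the same argument with $\bC=\Col(\aleph_{52},\rho)$, which then has size
$\rho$, gives (i) for the pair $\kappa^*,\lambda^*$ itself. To obtain (i)
without any assumption on $\rho$, put
\[
\kappa=\aleph_{53},\qquad\nu=\mu_0^{+\mu_0},\qquad\lambda=\nu^+<\mu_1,
\]
and let $G$ be generic for $\Col(\kappa,{<}\mu_0)$. Baumgartner's argument
\cite{Ba} shows that $\Refl(\lambda,\kappa)$ holds in $V[G]$. [Why? Lift $j$ to
$j:V[G]\to M[G][K]$, where $K$ is generic for the rest of
$\Col(\kappa,{<}\mu_1)$. A stationary $S\subseteq S^\lambda_{\aleph_0}$ of
$V[G]$ belongs to $M[G]$, by the closure of $M$. It remains stationary in
$M[G][K]$, since the forcing adding $K$ is countably closed. There
$\cf(\lambda)=\kappa=j(\kappa)$. By Observation \ref{image}, $j(S)$ is not
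$\kappa$-thin, and by elementarity neither is $S$.]

In $V[G]$ we have $2^\kappa=\kappa^+=\cf(\nu)$ and $\nu^\kappa=\nu$, so
$|\bT(\kappa,\nu)|=\nu<\lambda$. By Claims \ref{T} and \ref{small}, forcing
with $\bT(\kappa,\nu)$ preserves cofinalities and makes $\nu^+$ the first
cardinal weakly reflecting at $\aleph_{53}$.
\hfill$\bigstar_{\ref{thm}}$

\end{document}
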